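# Bochner–Riesz means on flat cones: a short proof by transference from the plane

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jia, Zhang and Zheng proved that the Bochner–Riesz means on a two-dimensional flat cone are bounded on $L^p$ in the same range as on the plane. We give a short proof that never computes or estimates their kernel. Instead, we factor every function of the cone Laplacian through the same function of the planar Laplacian, using fixed operators that are bounded on $L^p$ for $1<p<\infty$. The only oscillatory integral to be estimated has no stationary point.

## 1. Introduction

Fix $\sigma>0$ and put $\mathbb S=\mathbb R/2\pi\sigma\mathbb Z$. Let $X=(0,\infty)\times\mathbb S$ be the flat cone with metric $dr^2+r^2d\theta^2$ and measure $r\,dr\,d\theta$. Let $\Delta_X\ge0$ be its Laplacian (the Friedrichs extension), and let $S^\delta_\lambda=(1-\Delta_X/\lambda^2)_+^\delta$.

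**Theorem 1** (Jia–Zhang–Zheng [JZZ]). *Let $1\le p\le\infty$ and*
$$\delta>\delta(p):=\max\Big\{0,\;2\Big|\frac12-\frac1p\Big|-\frac12\Big\}.$$
*Then $\|S_\lambda^\delta f\|_{L^p(X)}\le C\|f\|_{L^p(X)}$, with $C$ independent of $\lambda>0$.*

### Previous results

The planar case $\sigma=1$ is the theorem of Carleson and Sjölin [CS]. For general $\sigma$, the only proof I know of is that of [JZZ]. It builds on Zhang's formula for the spectral measure [Z] and on the work of Miao, Yan and Zhang [MYZ] on magnetic operators.

That proof writes the kernel of $S^\delta_\lambda$ as a geometric part, which jumps at angular separation $\pi$, plus a diffractive integral, whose integrand is singular there. Both parts are decomposed dyadically. The geometric part is handled by the planar estimates away from the jump and by a bilinear estimate near it. The diffractive part needs several further splittings, van der Corput's lemma, and the analysis of a model kernel.

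### What is new

We replace all of this by the following factorization. Here $F(|D|)$ is the Fourier multiplier on $\mathbb R^2$ with symbol $F(|\xi|)$.

**Theorem 2.** *There are finitely many operators $W_j$, depending only on $\sigma$ and bounded from $L^p(\mathbb R^2)$ to $L^p(X)$ for all $1<p<\infty$, such that for every bounded Borel function $F$,*
$$F(\sqrt{\Delta_X})=\sum_j W_j\,F(|D|)\,W_j^*. \tag{1}$$

For $1<p<\infty$, Theorem 1 follows at once from (1) and the planar theorem, with no decomposition of the multiplier. The endpoints $p=1,\infty$ follow from a short Cauchy–Schwarz argument. To my knowledge, Theorem 2 and this proof of Theorem 1 are new.

The main observation is elementary. For $\nu\ge0$, the phase $t\sin\phi-\nu\phi$ in the integral for the Bessel function $J_\nu(t)$ can be stationary only where $|\phi|\le\pi/2$. We may therefore cut the integral off *smoothly* before it reaches $\phi=\pm\pi$. So on nonnegative angular frequencies, the Fourier transform of the cone is a smoothly localized planar Fourier transform plus a rapidly decaying error. The only rough angular operation left is the separation of positive and negative frequencies, which M. Riesz's theorem controls.

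Transferring estimates by $L^p$-bounded intertwining operators is an idea from scattering theory; see Yajima [Y]. For scaling-critical potentials it was developed in [FSWZZ] and [DGZ], which compare two operators on the same space, one angular mode at a time. Here the spaces differ, and we match sectors of frequency space instead of modes. Cutting up Schläfli's integral is a standard device in Bessel asymptotics, and the endpoint argument is the standard one of [CGT, DOS].

### Classical facts used

The proof uses no result from [JZZ] or from the other recent papers mentioned above. Besides basic properties of Bessel functions and the Fourier transform, it uses the following.

**(A) Separation of variables** ([CT]; [T, Ch. 8, §8]). Put $\Lambda=\sigma^{-1}\mathbb Z$ and expand functions on $X$ as $f=\sum_{\nu\in\Lambda}f_\nu(r)e^{i\nu\theta}$. The Hankel transform, defined on $L^1\cap L^2(X)$ by
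$$(\mathcal Hf)_\nu(r)=\int_0^\infty J_{|\nu|}(r\rho)f_\nu(\rho)\,\rho\,d\rho,$$
extends to a self-adjoint unitary operator on $L^2(X)$. Moreover $F(\sqrt{\Delta_X})=\mathcal H F(\rho)\mathcal H$, where $F(\rho)$ is multiplication by $F$ of the radial variable.

**(B) Schläfli's integral** ([W, §6.2]). For $t>0$,
$$J_\nu(t)=\frac1{2\pi}\int_\Gamma e^{i(t\sin\phi-\nu\phi)}\,d\phi ,$$
where $\Gamma$ is the polygonal path $-\pi-i\infty\to-\pi\to\pi\to\pi-i\infty$.

**(C) The theorems of M. Riesz and Mikhlin** ([G, §§4.1, 6.2]). Let $1<p<\infty$. The projection $P$ onto the frequencies $\nu\ge0$ is bounded on $L^p(\mathbb S)$. Acting in $\theta$, it is therefore bounded on $L^p(X)$. If $|\partial^\alpha b(\xi)|\le B|\xi|^{-|\alpha|}$ for $|\alpha|\le2$, then the multiplier $b(D)$ has norm at most $C_pB$ on $L^p(\mathbb R^2)$.

**(D) The planar theorem** ([CS]; [S, §2.3]). If $1<p<\infty$ and $\delta>\delta(p)$, then $(1-|D|^2/\lambda^2)_+^\delta$ is bounded on $L^p(\mathbb R^2)$, uniformly in $\lambda$. The proof in [JZZ] also relies on this theorem, in its dyadic form.

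**(E) Finite propagation speed** ([CT]), needed only for $p=1,\infty$. For $f\in L^2(X)$, the function $\cos(t\sqrt{\Delta_X})f$ is supported within distance $|t|$ of the support of $f$.

Fourier transforms are normalized to be unitary. Implicit constants may depend on $\sigma$, $p$, $\delta$, fixed cutoff functions, and orders of differentiation or decay.

## 2. The factorization

Let $I\subset\mathbb R$ be an open interval of length less than $2\pi\min(1,\sigma)$. The sector $(0,\infty)\times I$ embeds in $X$. It also embeds in the frequency plane, with the same measure $\rho\,d\rho\,d\omega$, by
$$(\rho,\omega)\mapsto\xi=\rho(-\sin\omega,\cos\omega).$$
We use this identification throughout. It is chosen so that
$$x\cdot\xi=r\rho\sin(\theta-\omega)\qquad\text{for }x=r(\cos\theta,\sin\theta). \tag{2}$$

Let $\beta\in C_c^\infty(I)$ be real. For $h\in L^2(\mathbb R^2)$, the function $\beta\hat h=\beta(\omega)\hat h(\xi)$ lives on the sector, so we may regard it as a function on $X$. Define
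$$W_\beta h=\mathcal H(\beta\hat h).$$
The adjoint is given by $\widehat{W_\beta^*f}=\beta\,\mathcal Hf$. Hence
$$W_\beta F(|D|)W_\beta^*=\mathcal H\,\beta(\omega)^2F(\rho)\,\mathcal H .$$

Choose finitely many such pairs $(I_j,\beta_j)$ with $\sum_j\beta_j^2=1$ on $\mathbb S$, and put $W_j=W_{\beta_j}$. Summing the last identity and using (A) gives (1). To prove Theorem 2, it remains to show that $W_\beta$ is bounded on $L^p$.

## 3. The Hankel transform in terms of plane waves

Fix $\chi\in C_c^\infty(-\pi,\pi)$ with $\chi=1$ on $[-2\pi/3,2\pi/3]$. Define $E_\nu$ by
$$J_\nu(t)=\frac1{2\pi}\int_{\mathbb R}\chi(\phi)e^{i(t\sin\phi-\nu\phi)}\,d\phi+E_\nu(t). \tag{3}$$

**Lemma 3.** *For all integers $k,N\ge0$,*
$$|t^kE_\nu^{(k)}(t)|\lesssim(1+t+\nu)^{-N}\qquad(t>0,\ 0\le\nu\in\Lambda).$$

*Proof.* If $t+\nu<1/\sigma$, then $\nu=0$, and the bound holds because $E_0$ is smooth on $\mathbb R$. So assume $t+\nu\ge1/\sigma$.

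Put $\Phi(\phi)=t\sin\phi-\nu\phi$ and $\Gamma'=\Gamma\setminus(-2\pi/3,2\pi/3)$. Set $\chi=0$ on the two vertical rays. By (B),
$$t^kE_\nu^{(k)}(t)=\frac1{2\pi}\int_{\Gamma'}A\,e^{i\Phi}\,d\phi,\qquad A=(1-\chi)(it\sin\phi)^k .$$
On the rays $\phi=\pm\pi-is$ we have $\cos\phi=-\cosh s$ and $\sin\phi=i\sinh s$. So on all of $\Gamma'$, $\cos\phi$ is real and at most $-1/2$, and $|\sin\phi|\le2|\cos\phi|$. Since $\nu\ge0$, this gives
$$|\Phi'|=t|\cos\phi|+\nu\ge\tfrac12(t+\nu),\qquad |t\sin\phi|\le2|\Phi'|.$$

Say that a function on $\Gamma'$ has *order $m$* if it and each of its $\phi$-derivatives is $O(|\Phi'|^m)$, uniformly in $t$ and $\nu$. Then $t\sin\phi$ and $\Phi'$ have order $1$. Hence $A$ has order $k$ and $1/\Phi'$ has order $-1$.

An integration by parts replaces $A$ by $i(A/\Phi')'$, which lowers the order by one. There are no boundary terms: $A$ vanishes to infinite order at $\pm2\pi/3$, everything is holomorphic near the corners $\pm\pi$, and $|e^{i\Phi}|=e^{-t\sinh s-\nu s}$ decays faster than any exponential on the rays.

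After $k+N$ steps the amplitude is $O((t+\nu)^{-N})$. Also $\int_{\Gamma'}|e^{i\Phi}|\,|d\phi|\le2\pi+2\sigma$, because $t\sinh s+\nu s\ge s/\sigma$. The lemma follows. ∎

For $t>0$ and $\phi\in\mathbb S$, put
$$E(t,\phi)=\frac1{2\pi\sigma}\sum_{0\le\nu\in\Lambda}E_\nu(t)e^{i\nu\phi},\qquad
K(t,\phi)=\frac1{2\pi}\sum_{\psi\in\phi+2\pi\sigma\mathbb Z}\chi(\psi)e^{it\sin\psi}+E(t,\phi).$$
Lemma 3, with $N=l+5$, gives
$$|t^k\partial_t^k\partial_\phi^lE(t,\phi)|\lesssim(1+t)^{-3}\qquad(k,l\ge0). \tag{4}$$
In particular, $K$ is bounded. For $g\in L^1\cap L^2(X)$ define
$$\mathcal Kg(r,\theta)=\int_XK(r\rho,\theta-\omega)\,g(\rho,\omega)\,\rho\,d\rho\,d\omega .$$

By (3), $\int_{\mathbb S}K(t,\phi)e^{-i\nu\phi}d\phi=J_\nu(t)$ for $0\le\nu\in\Lambda$. Conjugating, $\int_{\mathbb S}\overline{K(t,\phi)}e^{-i\nu\phi}d\phi=J_{|\nu|}(t)$ for $0>\nu\in\Lambda$. Comparing Fourier coefficients in $\theta$, we obtain the exact identity
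$$\mathcal Hg=P\,\mathcal Kg+(1-P)\,\overline{\mathcal K\bar g}. \tag{5}$$

## 4. Proof of Theorem 2

Let $1<p<\infty$, let $h$ be a Schwartz function on $\mathbb R^2$, and put $g=\beta\hat h$. The conjugate $\bar g$ has the same form, with $h(y)$ replaced by $\overline{h(-y)}$. By (5) and Riesz's theorem, it therefore suffices to prove
$$\|\mathcal Kg\|_{L^p(X)}\lesssim\|h\|_p .$$

By (2) and the definition of $K$,
$$\mathcal Kg(r,\theta)=\sum_{n\in\mathbb Z}u(r,\theta+2\pi\sigma n)+v(r,\theta), \tag{6}$$
where, for $\theta\in\mathbb R$ and $x=r(\cos\theta,\sin\theta)$,
$$u(r,\theta)=\frac1{2\pi}\int_{\mathbb R^2}e^{ix\cdot\xi}\chi(\theta-\omega)\beta(\omega)\hat h(\xi)\,d\xi,$$
$$v(r,\theta)=\int_{\mathbb R^2}E(r|\xi|,\theta-\omega)\beta(\omega)\hat h(\xi)\,d\xi .$$

**The term $u$ is an average of Mikhlin multipliers.** Write $\chi(\phi)=\int_{\mathbb R}c(\mu)e^{i\mu\phi}d\mu$, with $c$ a Schwartz function. Then
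$$u(r,\theta)=\int_{\mathbb R}c(\mu)e^{i\mu\theta}\,\big(b_\mu(D)h\big)(x)\,d\mu,\qquad b_\mu(\xi)=e^{-i\mu\omega}\beta(\omega).$$
The symbol $b_\mu$ is homogeneous of degree zero and smooth away from the origin. Mikhlin's theorem gives $\|b_\mu(D)h\|_p\lesssim(1+|\mu|)^2\|h\|_p$.

The function $u$ vanishes unless $\theta$ lies in $I'=I+(-\pi,\pi)$, an interval of length less than $4\pi$. On $(0,\infty)\times I'$ the map $(r,\theta)\mapsto x$ is at most two-to-one. By Minkowski's inequality,
$$\|u\|_{L^p((0,\infty)\times I',\,r\,dr\,d\theta)}\lesssim\|h\|_p\int_{\mathbb R}|c(\mu)|(1+|\mu|)^2\,d\mu\lesssim\|h\|_p .$$
At each point the sum in (6) has at most $1+2/\sigma$ nonzero terms. So its $L^p(X)$ norm is also $\lesssim\|h\|_p$.

**The term $v$ is an average of dilations.** Put $a_\theta(\xi)=E(|\xi|,\theta-\omega)\beta(\omega)$. Then
$$v(r,\theta)=\int_{\mathbb R^2}a_\theta(r\xi)\hat h(\xi)\,d\xi=\int_{\mathbb R^2}\hat a_\theta(y)\,h(ry)\,dy .$$
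By (4), $|\partial^\alpha a_\theta(\xi)|\lesssim|\xi|^{-|\alpha|}(1+|\xi|)^{-3}$, uniformly in $\theta$. We claim that
$$|\hat a_\theta(y)|\lesssim(1+|y|)^{-2}.$$
For $|y|\le1$ this holds because $\|a_\theta\|_1\lesssim1$. For $|y|>1$, split $a_\theta$ smoothly at $|\xi|\approx1/|y|$. The inner part contributes $O(|y|^{-2})$, by the area of its support. After three integrations by parts, the outer part contributes at most $C|y|^{-3}\int_{|\xi|\ge1/|y|}|\xi|^{-3}d\xi\lesssim|y|^{-2}$. This proves the claim.

Let $h^\sharp(s)=\int_0^{2\pi}|h(s\cos\phi,s\sin\phi)|\,d\phi$. By the claim,
$$|v(r,\theta)|\lesssim\int_0^\infty h^\sharp(rs)\,\frac{s\,ds}{(1+s)^2}.$$
By Hölder's inequality and scaling, the function $r\mapsto h^\sharp(rs)$ has norm $\lesssim s^{-2/p}\|h\|_p$ in $L^p(r\,dr)$. Minkowski's inequality now gives
$$\|v\|_{L^p(X)}\lesssim\|h\|_p\int_0^\infty\frac{s^{1-2/p}}{(1+s)^2}\,ds .$$
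The integral converges because $1<p<\infty$. This proves Theorem 2. ∎

## 5. Proof of Theorem 1

**The case $1<p<\infty$.** Each $W_j$ is bounded on $L^p$ and on $L^{p'}$, so each $W_j^*$ is bounded on $L^p$. Apply (1) with $F(\rho)=(1-\rho^2/\lambda^2)_+^\delta$ and use (D).

**The case $p=1,\infty$.** Here $\delta>1/2$. By duality and dilation we may take $p=1$ and $\lambda=1$. Any $f\in L^1\cap L^2(X)$ is a countable sum of disjointly supported pieces, each supported in a ball of radius $1$. Their $L^1$ norms add, so we may assume that $f$ is one such piece.

Since $K$ is bounded and $P$ is an orthogonal projection on $L^2(\mathbb S)$, identity (5) gives
$$\sup_{\rho>0}\|\mathcal Hf(\rho,\cdot)\|_{L^2(\mathbb S)}\lesssim\|f\|_1. \tag{7}$$

Let $m(\rho)=(1-\rho^2)^\delta_+$ for $\rho\in\mathbb R$. Its Fourier transform is $\hat m(t)=c_\delta|t|^{-\delta-1/2}J_{\delta+1/2}(|t|)$, so $\hat m$ and its derivative are $O((1+|t|)^{-1-\delta})$. Using a smooth, even, dyadic partition of unity in $t$, write $m=\sum_{k\ge0}m_k$. Here $\hat m_0$ is supported in $|t|\le2$, and $\hat m_k$ in $2^{k-1}\le|t|\le2^{k+1}$ for $k\ge1$. The series converges uniformly, because $\hat m\in L^1$. By Plancherel's theorem,
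$$\int_0^\infty|m_k|^2\rho\,d\rho\le\int_{\mathbb R}(1+\rho^2)|m_k|^2d\rho=\|\hat m_k\|_2^2+\|(\hat m_k)'\|_2^2\lesssim2^{-k(1+2\delta)}. \tag{8}$$

Since $m_k$ is even,
$$m_k(\sqrt{\Delta_X})f=(2\pi)^{-1/2}\int_{\mathbb R}\hat m_k(t)\cos(t\sqrt{\Delta_X})f\,dt .$$
By (E), this function is supported in a ball of radius $1+2^{k+1}$. The ball has area $O(4^k)$, because $(r,\theta)\mapsto re^{i\theta/\sigma}$ is a bi-Lipschitz map of $X$ onto the punctured plane. By Cauchy–Schwarz, (A), (7) and (8),
$$\|m_k(\sqrt{\Delta_X})f\|_1\lesssim2^k\|m_k(\rho)\mathcal Hf\|_2\lesssim2^{k(1/2-\delta)}\|f\|_1 .$$
This is summable in $k$, since $\delta>1/2$. The proof of Theorem 1 is complete. ∎

## 6. Complements

These remarks are not needed for Theorem 1.

**Equivalence of multiplier norms.** For $1<p,q<\infty$ and every bounded Borel $F$,
$$\|F(\sqrt{\Delta_X})\|_{L^p(X)\to L^q(X)}\asymp\|F(|D|)\|_{L^p(\mathbb R^2)\to L^q(\mathbb R^2)}, \tag{9}$$
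with constants depending only on $\sigma,p,q$. The upper bound follows from (1). For the lower bound, fix $\beta\not\equiv0$. The operator $W_\beta^*F(\sqrt{\Delta_X})W_\beta$ is the planar multiplier with symbol $\beta(\omega)^2F(|\xi|)$. Averaging this symbol over rotations does not increase the multiplier norm, and it gives a fixed positive multiple of $F(|\xi|)$.

**Sharpness on every cone.** If $p\ne2$ and $0\le\delta\le\delta(p)$, then $S_1^\delta$ is unbounded on $L^p(X)$. For $1<p<\infty$ this follows from (9) and the same statement on the plane, which is due to Herz [H] and, for $\delta=0$, to Fefferman [F].

For $p=1$, note that by (A) the operator $S_1^\delta$ acts on radial functions exactly as it does on the plane. Take a radial Schwartz function whose planar Fourier transform equals $1$ on the unit disc. Its image is a nonzero multiple of $r^{-1-\delta}J_{1+\delta}(r)$, which is not in $L^1(r\,dr)$ when $\delta\le1/2$. The case $p=\infty$ follows by duality.

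**Wedges.** The Dirichlet Laplacian on the sector $\{0<\theta<\alpha\}$ is $\Delta_X$, with $\sigma=\alpha/\pi$, acting on functions odd in $\theta$. The Neumann Laplacian corresponds to even functions. So Theorem 1 holds for both boundary conditions.
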